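\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thmspec}{\relax}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Oc{\mathcal O}
\def\capa{\operatorname{cap}}

\title[Cross theorem for laminations]{Cross theorem for laminations of codimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex manifold, let $A$ and $B$ be unions of leaves of two laminations of $X$ by complex hypersurfaces, and let $W:=A\cup B$. We prove that every function on $W$ which is holomorphic on each leaf extends holomorphically to a fixed neighborhood of the regular part of $W$. No regularity across the leaves is required of the function or of the laminations, and the only condition on the size of $A$ and $B$ is non-polarity. The statement fails for leaves of codimension $2$. We deduce analytic rigidity theorems for hyperbolic sets in dimension $2$. We also show that a function holomorphic on the stable and unstable manifolds of a hyperbolic H\'enon map is the restriction of an entire function.
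\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is a cross theorem in which the two families of slices are curved. Cross theorems go back to Hartogs and Bernstein. Their history is told in the book of Jarnicki--Pflug \cite{jp} and in Nguy\^en's survey \cite{ng2}.

Terada \cite{te1}, Siciak \cite{si} and Zahariuta \cite{za} found how many slices are needed and how far the extension reaches. In their search for optimal hypotheses, Pflug and Nguy\^en \cite{pn} treated slices indexed by measurable boundary sets of open subsets of Riemann surfaces. Nguy\^en \cite{ng1} then united the interior and the boundary theory on arbitrary manifolds.

One hypothesis is common to all these results: the slices are fibers of two holomorphic projections. Our goal is to remove it in the interior case. We replace the fibers by the leaves of two arbitrary laminations by complex hypersurfaces. Such crosses occur in dynamics, where they are formed by stable and unstable manifolds. They typically have no interior, and their leaves depend only H\"older continuously on a parameter in a Cantor set.

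Our method is interpolation on finite unions of leaves. It combines the interpolation technique of Leja and Siciak with Harnack's inequality and a new estimate for the interpolating functions.

\section{Preliminaries}

We first fix the terminology needed to state the earlier results and ours. The open unit disc in $\C$ is denoted by $E$, the maximum norm on $\C^k$ by $\Vert\cdot\Vert$, and the logarithmic capacity by $\capa$. We put $|f|_M:=\sup_M|f|$. Throughout, $X$ is a complex manifold of dimension $n\geq2$, countable at infinity.

\subsection{Laminations}
A {\it lamination} in $X$ is a closed set, partitioned into connected injectively immersed complex hypersurfaces (the {\it leaves}), with the following property. Each of its points $p$ lies in a chart $E\times E^{n-1}$ which contains a family of pairwise disjoint graphs of holomorphic maps $E^{n-1}\to E$. Each graph is an open piece of a leaf, and together they cover all points of the lamination near $p$. These graphs are the {\it plaques}.

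By the theorems of Montel and Hurwitz, the plaque through $q$ tends to the plaque through $p$ as $q\to p$. Take any coordinates $(z,y)\in\C\times\C^{n-1}$ centered at $p$ in which the latter plaque is $\{z=0\}$. After a dilation, the lamination is covered near $p$ by disjoint plaques
\begin{equation}\label{normal}
V_a=\{z=v_a(y)\},\quad v_a\in\Oc(E^{n-1}),\quad v_a(0)=a,\quad v_0\equiv0,\quad |v_a|<\tfrac12,
\end{equation}
where all first derivatives of the $v_a$ have modulus less than $1$.

\subsection{Regular leaves}
A set $S\subset\C$ is {\it thin} at $0$ if $0$ is not a limit point of $S$, or if some function $u$ subharmonic near $0$ satisfies $\limsup_{S\setminus\{0\}\ni a\to0}u(a)<u(0)$. Polar sets are thin everywhere, and the points of $S$ at which $S$ is thin form a polar set (see \cite[Chapter 7]{ag}).

Let $A$ be an arbitrary union of leaves of a lamination. A point $p\in A$ is {\it regular} if, for some holomorphic disc $\tau$ through $p$ transverse to the leaf, $A\cap\tau$ is not thin at $p$. By Lemma \ref{holonomy} below, this depends only on the leaf through $p$, so we may speak of the {\it regular leaves} of $A$. The remaining leaves of $A$ meet each transverse disc in a polar set.

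\subsection{Cross and separate holomorphicity}
Let $\mathcal V$ and $\mathcal H$ be two laminations in $X$ such that no leaf of $\mathcal V$ shares an open piece with a leaf of $\mathcal H$. Let $A$ (resp. $B$) be any union of leaves of $\mathcal V$ (resp. $\mathcal H$). We call
$$W:=A\cup B$$
a {\it laminated cross}. Its {\it regular part} $W^\ast$ is the union of the regular leaves of $A$ which cross a regular leaf of $B$ transversally at some point, together with the regular leaves of $B$ which cross a regular leaf of $A$ transversally at some point.

Suppose, for instance, that $A$ and $B$ cut transverse discs in non-polar sets in a small chart at a transverse intersection point of the laminations. Then $W^\ast$ contains all leaves of $A$ and $B$ passing through these discs, except for two polar families.

A function $f:W\to\C$ is {\it separately holomorphic}, written $f\in\Oc_s(W)$, if it is holomorphic on every leaf of $A$ and of $B$. It need not be continuous, measurable or locally bounded.

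\subsection{Saddle sets and H\'enon maps}
Let $\Phi$ be a biholomorphism between open subsets of a complex surface. A {\it saddle set} of $\Phi$ is an infinite compact invariant set $\Lambda$ which is hyperbolic with one-dimensional stable and unstable bundles, locally maximal and topologically transitive (see \cite{kh}). A horseshoe of a real-analytic surface diffeomorphism is a saddle set of its complexification.

A {\it conjugacy} between saddle sets $\Lambda,\Lambda'$ of $\Phi,\Phi'$ is a homeomorphism $h:\Lambda\to\Lambda'$ with $h\circ\Phi=\Phi'\circ h$. It is {\it differentiable at $p$} if, in local coordinates, $h(q)=h(p)+L(q-p)+o(\Vert q-p\Vert)$ for $q\in\Lambda$, with $L$ invertible and $\C$-linear.

A {\it H\'enon map} is a finite composition of maps $(x,y)\mapsto(P(x)-cy,x)$ of $\C^2$, where $P$ is a polynomial of degree at least $2$ and $c\neq0$. Let $K^+$ (resp. $K^-$) be the set of points with bounded forward (resp. backward) orbit. Put $J^\pm:=\partial K^\pm$ and $J:=J^+\cap J^-$. The map is {\it hyperbolic} if its Julia set $J$ is a hyperbolic set. In this case $J$ is a saddle set \cite{bs}.

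\subsection{Motivations for our work}
In dimension $1$ the classical cross theorem reads as follows. Here $\omega$ is the regularized relative extremal function.

\renewcommand{\thethmspec}{Theorem 1}
\begin{thmspec} (Siciak \cite{si}, Zahariuta \cite{za}; see \cite{jp} for this form)
Let $D,G\subset\C$ be bounded domains and let $S\subset D$, $S'\subset G$ be non-polar. Every separately holomorphic function on $(S\times G)\cup(D\times S')$ has a holomorphic extension to $\{\omega(z,S,D)+\omega(w,S',G)<1\}$, which is a neighborhood of the regular part of the cross.
\end{thmspec}

Leaves which depend analytically on their parameter can be straightened, so that Theorem 1 applies to them (see, for example, Tumanov \cite{tu}). Beyond this case, Chirka \cite{ch} extended Hartogs' theorem to transversal foliations by holomorphic curves. His leaves fill a domain. Ivashkovich \cite{iv} studied continuation along sparse non-linear families of curves, for a function already holomorphic on an open set.

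In the smooth category, curved slices are handled by a basic tool of hyperbolic dynamics.

\renewcommand{\thethmspec}{Theorem 2}
\begin{thmspec} (Journ\'e \cite{jo})
Consider two transverse continuous foliations of an open subset of $\R^n$ with uniformly smooth leaves. A function which is uniformly smooth along the leaves of both is smooth.
\end{thmspec}

Nicol and T\"or\"ok \cite{nt} gave a version on Cantor sets, with smoothness in the sense of Whitney. De la Llave \cite{ll} obtained analytic regularity for analytic Anosov systems, whose leaves again fill the manifold.

These results lead to one question. Does the extension phenomenon of Theorem 1 depend on the product structure, or does it persist for two non-polar families of curved leaves with no transverse regularity?

\section{Statement of the main results and outline of the proofs}

Our main result is that it persists.

\renewcommand{\thethmspec}{Theorem A}
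\begin{thmspec}
Let $W$ be a laminated cross in $X$. Then there is an open neighborhood $\widehat W$ of $W^\ast$ with the following property. For every $f\in\Oc_s(W)$ there is a unique $\hat f\in\Oc(\widehat W)$ with $\hat f=f$ on $W\cap\widehat W$. Moreover, $|\hat f|_{\widehat W}\leq|f|_W$.
\end{thmspec}

Taking $B=X$ gives at once a curved form of the theorems of Hartogs and Terada.

\renewcommand{\thethmspec}{Corollary A$'$}
\begin{thmspec}
Suppose that the leaves of $\mathcal H$ fill $X$ and that each of them crosses a regular leaf of $A$ transversally. Then a function on $X$ which is holomorphic on the leaves of $\mathcal H$ and of $A$ is holomorphic.
\end{thmspec}

Section 9 shows that Theorem A fails if one gives up non-polarity, the disjointness of the leaves within a family, or codimension $1$.

The next result carries the two-dimensional case of de la Llave's theorems from Anosov systems to arbitrary saddle sets, real or complex.

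\renewcommand{\thethmspec}{Theorem B}
\begin{thmspec}
Let $\Lambda$, $\Lambda'$ be saddle sets of $\Phi$, $\Phi'$.\\
1) Let $\varphi$ be holomorphic near $\Lambda$, with zero sum over every periodic orbit in $\Lambda$. Then $\varphi=u\circ\Phi-u$ near $\Lambda$ for some function $u$ holomorphic near $\Lambda$.\\
2) A conjugacy $\Lambda\to\Lambda'$ which is differentiable at one periodic point extends to a biholomorphic conjugacy between neighborhoods of $\Lambda$ and $\Lambda'$.
\end{thmspec}

For H\'enon maps we determine the whole envelope of holomorphy of the cross.

\renewcommand{\thethmspec}{Theorem C}
\begin{thmspec}
Let $\Phi$, $\Phi'$ be hyperbolic H\'enon maps with Julia sets $J$, $J'$. Let $W$ be the union of the stable and unstable manifolds of the points of $J$.\\
1) Every function on $W$ which is holomorphic on each of these manifolds is the restriction of a unique entire function on $\C^2$.\\
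2) A conjugacy $J\to J'$ which is differentiable at one periodic point extends to a holomorphic automorphism of $\C^2$ conjugating $\Phi$ to $\Phi'$.
\end{thmspec}

Cantat and Dujardin \cite{cd} proved that holomorphically conjugate H\'enon maps are polynomially conjugate. So in Part 2) the two maps are conjugate by a polynomial automorphism.

\smallskip

The proof of Theorem A has two steps. The first takes place near a crossing point. We choose finitely many leaves $\{P=0\}$ of $A$ and $\{Q=0\}$ of $B$, so that $|P|$ and $|Q|$ are roughly $e^{-T}$ near that point. Interpolating $f$ on one family costs a factor of roughly $e^T$. One therefore expects that interpolating on both costs $e^{2T}$, which would be useless. We show that it still costs only about $e^T$. Successive interpolating functions differ by a multiple of $PQ$, so they converge geometrically. The margin between $e^T$ and $e^{2T}$ absorbs the H\"older distortion of the laminations. For straight leaves our interpolating function is the Boolean sum known in approximation theory \cite{go}.

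In the second step we propagate the extension along regular leaves by a Newton series. This step is a version, for non-polar families, of the non-linear Hartogs lemmas in \cite{ch,iv}.

\section{Properties of regular leaves}

\begin{lem}\label{holonomy}
If $p\in A$ is regular, then $A\cap\tau$ is not thin at $q$, for every point $q$ of the leaf through $p$ and every transverse disc $\tau$ through $q$.
\end{lem}
\begin{proof}
We work in a chart (\ref{normal}). For $0<\Vert y_1\Vert<1$, the maps $a\mapsto v_a(\lambda y_1)$, $|\lambda|<1/\Vert y_1\Vert$, form a holomorphic motion. Next, let $\{y=\phi(z)\}$ be a transverse disc through the origin. For small $a$ and $|\lambda|<2$, the equation $z=v_a(\lambda\phi(z))$ has a unique small solution, by Rouch\'e's theorem. These solutions also form a holomorphic motion, because the plaques are disjoint.

By S\l odkowski's theorem \cite{sl2}, each map of a holomorphic motion over a disc extends to a quasiconformal homeomorphism of $\C$, which is locally bi-H\"older. Since leaves are connected, it suffices to show that such homeomorphisms preserve thinness.

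A set is thin at its limit point $0$ if and only if there is a finite positive measure, supported in an arbitrarily small disc, whose logarithmic potential is finite at $0$ and becomes infinite as one approaches $0$ within the set \cite[Section 7.2]{ag}. A bi-H\"older map changes the logarithmic kernel on a small disc by a bounded factor. So the image measure has the same property.
\end{proof}

In the rest of this section, $(V_a)_{a\in S}$ are disjoint graphs as in (\ref{normal}), where $0\in S$ and $S$ is not thin at $0$.

\begin{lem}\label{unique}
Let $Y\subset E^n$ be a connected complex submanifold, possibly an open set, which meets $V_0$ and is not contained in it. If $g\in\Oc(Y)$ vanishes on $Y\cap V_a$ for all small $a\in S$, then $g\equiv0$.
\end{lem}
\begin{proof}
Take a holomorphic disc in $Y$ centered at a point of $V_0$ and not contained in $V_0$. By Hurwitz's theorem it meets $V_a$ for small $a\in S\setminus\{0\}$, at points which differ from its center and tend to it as $a\to0$. So $g$ vanishes on the disc. Such discs fill a dense subset of a neighborhood of their common center.
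\end{proof}

For $a\ne a'$ the function $-\log|v_a-v_{a'}|$ is positive and pluriharmonic on $E^{n-1}$. Harnack's inequality on the discs through $0$ gives
\begin{equation}\label{harnack}
|a-a'|^{5/4}\leq|v_a(y)-v_{a'}(y)|\leq|a-a'|^{4/5},\qquad \Vert y\Vert\leq\tfrac19.
\end{equation}
In particular, $|v_a(y)|\leq|a|^{4/5}$ for these $y$.

We now choose the leaves on which to interpolate. They form a pseudo Leja sequence in the sense of \cite{bc}. Note that $\delta$ below does not depend on $f$.

\begin{lem}\label{nodes}
For every $0<r\leq\frac1{40}$ there is a $\delta\in(0,r)$ with the following property. Let $f$ be holomorphic on each $V_a$, $a\in S$. Then there are numbers $\gamma\geq\log\frac1r$ and $C>0$, and distinct points $a_1,a_2,\ldots\in S$ with $|a_j|\leq r$, such that the functions $v_j:=v_{a_j}$ satisfy
\begin{equation}\label{lower}
\sum_{i=1}^k\frac{|f(v_i(y),y)|}{\prod_{j\leq k,\,j\neq i}|v_i(y)-v_j(y)|}\leq C\,8^ke^{5\gamma k/4},
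\end{equation}
\begin{equation}\label{upper}
\prod_{j=1}^k|z-v_j(y)|\leq C\,8^ke^{-4\gamma k/5},
\end{equation}
for all $k\geq1$, $\Vert y\Vert\leq\frac19$ and $|z|\leq\delta$.
\end{lem}
\begin{proof}
For a bounded non-polar set $Z\subset\C$, let $g_Z$ be its regularized extremal function with logarithmic pole at infinity. It is subharmonic, it vanishes on $Z$ outside a polar set, and it decreases when $Z$ increases. If $Z_m\nearrow Z$, then $g_{Z_m}\searrow g_Z$. These facts hold without any measurability assumption \cite[Section 5.2]{kl}.

Let $Z:=\{a\in S:|a|\leq r\}$. Removing a polar set does not make $Z$ thin at $0$, so $g_Z(0)=0$. Fix $\delta\in(0,r)$ with $g_Z<1$ on $\{|a|\leq\delta\}$.

Given $f$, let $Z_m$ be the set of $a\in Z$ such that $|f(v_a(y),y)|\leq m$ for $\Vert y\Vert\leq\frac19$. Then $Z_m\nearrow Z$. Fix $m$ so large that $Z_m$ is non-polar and the mean of $g_{Z_m}$ over $\{|a|=\delta\}$ is less than $1$. Let $K:=\overline{Z_m}$, let $\mu$ be its equilibrium measure, and put $\gamma:=-\log\capa K\geq\log\frac1r$. We have $\int\log|\zeta-a|\,d\mu(a)+\gamma=g_K(\zeta)\leq g_{Z_m}(\zeta)$. Averaging over $|\zeta|=\delta$ gives
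\begin{equation}\label{mean}
\int\log\max(\delta,|a|)\,d\mu(a)<1-\gamma.
\end{equation}

Put $\pi_0:=1$ and $\pi_k(\zeta):=\prod_{j\leq k}(\zeta-a_j)$, where $a_{k+1}\in Z_m$ is chosen inductively so that $|\pi_k(a_{k+1})|\geq\frac12|\pi_k|_K$. A monic polynomial of degree $k$ has norm at least $e^{-\gamma k}$ on $K$. Hence
$$\prod_{i<j\leq k}|a_i-a_j|\geq2^{-k}e^{-\gamma k(k-1)/2}.$$
So every weak limit of the measures $\frac1k\sum_{j\leq k}\delta_{a_j}$ has energy at most $\gamma$, and therefore equals $\mu$. By (\ref{mean}), $\prod_{j\leq k}\max(\delta,|a_j|)\leq e^{(1-\gamma)k}$ for large $k$. For $|z|\leq\delta$ we have $|z-v_j(y)|\leq2\max(\delta,|a_j|)^{4/5}$. This proves (\ref{upper}).

Let $I_k\phi$ be the polynomial of degree less than $k$ which interpolates $\phi$ at $a_1,\ldots,a_k$. Then
$$I_{k+1}\phi=I_k\phi+\big(\phi(a_{k+1})-I_k\phi(a_{k+1})\big)\frac{\pi_k}{\pi_k(a_{k+1})}.$$
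If $|\phi|\leq1$, induction gives $|I_k\phi|_K\leq3^k-1$. Take for $\phi$ the indicator function of $a_i$. Then $I_k\phi$ is a monic polynomial of degree $k-1$ divided by $\prod_{j\leq k,\,j\neq i}(a_i-a_j)$. Consequently,
$$\prod_{j\leq k,\,j\neq i}|a_i-a_j|\geq3^{-k}e^{-\gamma k},\qquad i\leq k.$$
By (\ref{harnack}), the left side of (\ref{lower}) is at most $mk\,3^{5k/4}e^{5\gamma k/4}$. This proves (\ref{lower}).
\end{proof}

\section{Proof of Theorem A near a crossing point}

We call $p\in W$ an {\it extension point} if it has a neighborhood $U$ such that every $f\in\Oc_s(W)$ agrees on $W\cap U$ with a function holomorphic on $U$. The extension points form a relatively open subset of $W$.

\begin{prop}\label{crossing}
If a regular leaf of $A$ and a regular leaf of $B$ cross transversally at $p$, then $p$ is an extension point.
\end{prop}
\begin{proof}
Take coordinates $(z,w,t)\in E\times E\times E^{n-2}$ centered at $p$ in which the two plaques through $p$ are $\{z=0\}$ and $\{w=0\}$. We may assume that $A$ and $B$ are covered near $p$ by their plaques
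$$V_a=\{z=v_a(w,t)\},\ a\in S,\qquad H_b=\{w=h_b(z,t)\},\ b\in S',$$
both families being as in (\ref{normal}). The bound on the derivatives makes all intersections $V_a\cap H_b$ transverse. By Lemma \ref{holonomy}, $S$ and $S'$ are not thin at $0$.

Let $r\leq\frac1{40}$ be an absolute constant, to be fixed in Step 3. Let $\delta$ be the smaller of the two numbers which Lemma \ref{nodes} provides for the two families. Given $f\in\Oc_s(W)$, that lemma yields a number $\gamma$ and graphs $V_i=\{z=v_i\}$, as well as a number $\gamma'$ and graphs $H_j=\{w=h_j\}$, where $i,j\geq1$. For integers $T\geq\max(\gamma,\gamma')$ put
$$M:=\lfloor T/\gamma\rfloor,\quad N:=\lfloor T/\gamma'\rfloor,\quad P_T:=\prod_{i=1}^M(z-v_i),\quad Q_T:=\prod_{j=1}^N(w-h_j).$$
Let $\Delta$ be the closed polydisc of radius $\frac19$ about $0$. On $\Delta$ we have $|v_i|,|h_j|\leq r^{4/5}\leq\frac1{18}$. So all factors of $P_T$ and $Q_T$ have modulus at most $1$ there, and
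\begin{equation}\label{edge}
|P_T|\geq18^{-M}\ \text{ if }|z|=\tfrac19,\qquad |Q_T|\geq18^{-N}\ \text{ if }|w|=\tfrac19.
\end{equation}
Below, $c$ denotes absolute constants, and $C$ denotes constants which may depend on $f$ but not on $T$.

\smallskip
\noindent{\bf Step 1:} {\it There is an $F_T\in\Oc(E^n)$ with $F_T=f$ on $\{P_TQ_T=0\}$.}

\smallskip
For $g$ holomorphic on $V_1,\ldots,V_M$, consider the Lagrange polynomial in $z$,
$$L[g](z,w,t):=\sum_{i=1}^Mg(v_i(w,t),w,t)\prod_{j\leq M,\,j\neq i}\frac{z-v_j(w,t)}{v_i(w,t)-v_j(w,t)}.$$
It is holomorphic on $E^n$ because the $V_i$ are disjoint. For $g$ holomorphic on $H_1,\ldots,H_N$, define likewise the Lagrange polynomial $L'[g]$ in $w$. By (\ref{lower}),
\begin{equation}\label{lagrange}
|L[f]|_\Delta+|L'[f]|_\Delta\leq C\,8^{M+N}e^{5T/4}.
\end{equation}
On $H_j$, the function $P_T$ vanishes to first order along the disjoint sets $V_i\cap H_j$, $i\leq M$, and $f-L[f]$ vanishes there too. So $g:=(f-L[f])/P_T$ is holomorphic on each $H_j$. The required function is
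$$F_T:=L[f]+P_T\,L'[g].$$

\smallskip
\noindent{\bf Step 2:} {\it We have $|F_T|_\Delta\leq Cc^{M+N}e^{5T/4}$.}

\smallskip
By (\ref{lagrange}), only $L'[g]$ has to be estimated. By the maximum principle in $z$, we may fix $(z,t)$ with $|z|=\frac19$ and $\Vert t\Vert\leq\frac19$. By (\ref{edge}) and (\ref{lagrange}), the function
$$\psi(w):=\frac{L'[f]-L[f]}{P_T}(z,w,t)$$
is holomorphic on the whole disc $|w|\leq\frac19$ and is bounded there by $Cc^{M+N}e^{5T/4}$. It agrees with $g$ at the nodes $w=h_j(z,t)$. Thus $L'[g](z,\cdot,t)$ is the interpolation polynomial of $\psi$. Writing $Q:=Q_T(z,\cdot,t)$, we get from Hermite's formula
$$L'[g](z,w,t)=\frac1{2\pi i}\int_{|\zeta|=1/9}\frac{Q(\zeta)-Q(w)}{\zeta-w}\,\frac{\psi(\zeta)}{Q(\zeta)}\,d\zeta.$$
For $|w|\leq\frac19$ the difference quotient has modulus at most $N$, and $|Q(\zeta)|\geq18^{-N}$. The estimate follows.

\smallskip
\noindent{\bf Step 3:} {\it The sequence $(F_T)$ converges uniformly on $\Delta\cap\{|z|,|w|\leq\delta\}$.}

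\smallskip
The function $F_{T+1}-F_T$ vanishes on the distinct smooth hypersurfaces $V_1,\ldots,V_M,H_1,\ldots,H_N$, so it is divisible by $P_TQ_T$. We estimate the quotient on $\{|z|=|w|=\frac19\}$ by Step 2 and (\ref{edge}). The maximum principle then gives
$$|F_{T+1}-F_T|\leq Cc^{M+N}e^{5T/4}|P_TQ_T|\qquad\text{on }\Delta,$$
where we may assume $c\geq18$. Since $M+N\leq2T/\log\frac1r$, we can fix $r$ so that $c^{M+N}\leq e^{T/20}$. We also have $\gamma M\geq T-\gamma$ and $\gamma'N\geq T-\gamma'$. Together with (\ref{upper}), this gives on $\Delta$
\begin{equation}\label{three}
\begin{gathered}
|F_{T+1}-F_T|\leq Ce^{13T/10}|P_TQ_T|,\\
|P_T|\leq Ce^{-3T/4}\ \text{ if }|z|\leq\delta,\qquad |Q_T|\leq Ce^{-3T/4}\ \text{ if }|w|\leq\delta.
\end{gathered}
\end{equation}
Hence $|F_{T+1}-F_T|\leq Ce^{-T/5}$ where $|z|,|w|\leq\delta$. Let $F$ be the limit.

\smallskip
\noindent{\bf Step 4:} {\it We have $F=f$ on $W$ near $p$.}

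\smallskip
Summing (\ref{three}) and using $|Q_T|\leq1$, we obtain $|F_T|\leq Ce^{11T/20}$ on $\Delta\cap\{|z|\leq\delta\}$. Fix any $a\in S$ with $|a|^{4/5}\leq\delta$. The part of $V_a$ over $\Vert(w,t)\Vert\leq\frac19$ lies in this set, and $f$ is bounded on it.

On $V_a$, the function $F_T-f$ vanishes along the zeros of $Q_T$, which are simple. Apply the maximum principle in $w$ to $(F_T-f)/Q_T$ on $V_a$. By (\ref{edge}) and (\ref{three}),
$$|F_T-f|\leq C_a\,18^Ne^{11T/20}|Q_T|\leq C_a'\,e^{-3T/20}\qquad\text{on }V_a\cap\Delta\cap\{|w|\leq\delta\}.$$
So $F=f$ there. The same argument applies to $H_b$ when $|b|^{4/5}\leq\delta$. These plaques cover $W$ in a neighborhood of $p$ which does not depend on $f$.
\end{proof}

\section{Proof of Theorem A}

We first show that local extensions fit together.

\begin{lem}\label{glue}
Let $\Sigma$ be a set of extension points, each lying on a regular leaf of $A$ or of $B$. Then $\Sigma$ has an open neighborhood $U$, all of whose components meet $\Sigma$, such that every $f\in\Oc_s(W)$ agrees on $W\cap U$ with a function holomorphic on $U$.
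\end{lem}
\begin{proof}
Fix a Riemannian metric on $X$. For $p\in\Sigma$ choose a strongly convex ball $\mathbb B(p,2\rho_p)$ on which every $f$ has an extension $F_p$. Suppose that $\mathbb B(p,\rho_p)$ meets $\mathbb B(q,\rho_q)$ and that $\rho_q\leq\rho_p$. Then $q\in\mathbb B(p,2\rho_p)$. By Lemma \ref{unique}, $F_p=F_q$ near $q$, hence on the connected intersection of their domains. So we may take $U:=\bigcup_p\mathbb B(p,\rho_p)$.
\end{proof}

\begin{prop}\label{propagate}
If a regular leaf contains an extension point, then all of its points are extension points.
\end{prop}
\begin{proof}
Suppose that this fails for a regular leaf of $A$. Take a chart (\ref{normal}) at a boundary point, within this leaf, of the set of extension points. Choose an extension point of $V_0$ very close to the origin, and take the largest polydisc in $V_0$ about it which consists of extension points. After translating and dilating $y$, and relabeling the plaques, we have the following situation:
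\begin{itemize}
\item all points $(0,y)$ with $\Vert y\Vert<\frac1{72}$ are extension points;
\item some $q=(0,y_1)$ with $\Vert y_1\Vert=\frac1{72}$ is not an extension point;
\item the plaques $(V_a)_{a\in S}$ of $A$ satisfy (\ref{normal}) and cover $A$ near $0$ and near $q$.
\end{itemize}
By Lemma \ref{holonomy}, $S$ is not thin at $0$. By Lemma \ref{glue}, there is an $s>0$ such that every $f\in\Oc_s(W)$ has an extension $F$ to a neighborhood of $\{|z|\leq s,\ \Vert y\Vert\leq\frac1{144}\}$. Choose $r\leq\frac1{40}$ with
$$r^{4/5}\leq s/4,\qquad 32\,s^{-1/2}r^{7/40}<1,$$
and let $\delta$ be given by Lemma \ref{nodes}.

Fix $f$, and take $\gamma$ and $(v_j)$ from that lemma. Put $P_k:=\prod_{j\leq k}(z-v_j(y))$ and consider the Newton series
$$\widetilde F:=\sum_{k\geq0}c_k(y)P_k(z,y),\qquad c_k(y):=\sum_{i=1}^{k+1}\frac{f(v_i(y),y)}{\prod_{j\leq k+1,\,j\neq i}(v_i(y)-v_j(y))}.$$
The $c_k$ are holomorphic on $E^{n-1}$. By (\ref{lower}), $|c_k|\leq C8^ke^{5\gamma k/4}$ for $\Vert y\Vert\leq\frac19$. For $\Vert y\Vert\leq\frac1{144}$ we have $|v_j|\leq s/4$ and
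$$c_k(y)=\frac1{2\pi i}\int_{|\zeta|=s}\frac{F(\zeta,y)}{P_{k+1}(\zeta,y)}\,d\zeta.$$
For these $y$, therefore, $|c_k|\leq C(2/s)^k$, and the series converges to $F$ when $|z|\leq s/4$.

The geometric mean of $\frac1{144}$ and $\frac19$ is $\frac1{36}$. So Hadamard's three circles theorem and (\ref{upper}) give
$$|c_kP_k|\leq C\big(32\,s^{-1/2}e^{-7\gamma/40}\big)^k,\qquad |z|\leq\delta,\ \Vert y\Vert\leq\tfrac1{36}.$$
Since $e^{-\gamma}\leq r$, the function $\widetilde F$ is holomorphic on the neighborhood $\{|z|<\delta,\ \Vert y\Vert<\frac1{36}\}$ of $q$. If $a\in S$ and $|a|^{4/5}<\delta$, then $\widetilde F=f$ on the part of $V_a$ over $\Vert y\Vert<\frac1{144}$. By the identity theorem this also holds over $\Vert y\Vert<\frac1{36}$.

It remains to compare $\widetilde F$ with $f$ on $B$ near $q$. If $q$ is not on $\mathcal H$, there is nothing to do, since $\mathcal H$ is closed. Otherwise take small plaques of $\mathcal H$ near $q$ inside the domain of $\widetilde F$. The plaque through $q$ is not contained in $V_0$. By Hurwitz's theorem, every nearby plaque meets $V_0$ without being contained in it. Lemma \ref{unique} shows that $\widetilde F=f$ on each such plaque of $B$.

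None of these neighborhoods depends on $f$. So $q$ is an extension point, which is a contradiction. The argument for the leaves of $B$ is symmetric.
\end{proof}

By Propositions \ref{crossing} and \ref{propagate}, all points of $W^\ast$ are extension points. Lemma \ref{glue} with $\Sigma=W^\ast$ gives $\widehat W$ and $\hat f$, and Lemma \ref{unique} gives uniqueness.

For the estimate we use the classical device also found in \cite{pn}. If $|\alpha|>|f|_W$, then $g:=1/(f-\alpha)\in\Oc_s(W)$. Uniqueness gives $\hat g\,(\hat f-\alpha)\equiv1$, so $\hat f$ omits the value $\alpha$. Theorem A is proved. \hfill$\square$

\section{Proof of Theorem B}

We use the following standard facts about saddle sets (see \cite{kh} for the general theory). For small $\epsilon$, the local stable manifolds $W^s_\epsilon(x)$, $x\in\Lambda$, form a lamination in a small neighborhood of $\Lambda$, and so do the local unstable manifolds $W^u_\epsilon(x)$. By the local product structure, these laminations meet exactly in $\Lambda$, and they meet transversally. No $x\in\Lambda$ is isolated in $\Lambda\cap W^u_\epsilon(x)$ or in $\Lambda\cap W^s_\epsilon(x)$.

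Fix an adapted metric. The unstable manifolds have Koenigs parametrizations $\psi_x$, defined on discs of a fixed radius in the unstable tangent lines. They depend continuously on $x$ and satisfy
\begin{equation}\label{koenigs}
\psi_x(0)=x,\qquad D\psi_x(0)=\mathrm{id},\qquad \Phi^{-1}\circ\psi_x=\psi_{\Phi^{-1}(x)}\circ D\Phi^{-1}.
\end{equation}
The transition maps $\psi_x^{-1}\circ\psi_{x'}$ along a leaf are affine. The same holds for the stable manifolds, with $\Phi$ in place of $\Phi^{-1}$.

\begin{lem}\label{saddle}
Let $W$ be the cross formed by these two laminations. Then $\Lambda\subset W^\ast$.
\end{lem}
\begin{proof}
Put $S_x:=\{\xi:|\xi|<\epsilon,\ \psi_x(\xi)\in\Lambda\}$. By compactness and the local product structure, there is a $c>0$ such that every $S_x$ contains a point with $|\xi|\geq c$. Pull back such a point of $S_{\Phi^k(x)}$ by (\ref{koenigs}), for $k=0,1,\ldots$. We see that $S_x$ meets every annulus $\{c'\rho\leq|\xi|\leq\rho\}$, $0<\rho<\epsilon$, where $c'>0$ does not depend on $x$ or $\rho$.

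Thus the unstable slices of $\Lambda$ are uniformly perfect. By Pommerenke's theorem \cite{po}, $\capa(S_x\cap\{|\xi|\leq\rho\})\geq c''\rho$ for small $\rho$. By Wiener's criterion, $S_x$ is not thin at $0$. So the stable leaf through $x$ is regular. By symmetry, so is the unstable leaf.
\end{proof}

\noindent{\it Proof of Part 1).}
By Liv\v sic's theorem \cite[Section 19.2]{kh}, there is a continuous $u:\Lambda\to\C$ with $u\circ\Phi-u=\varphi$ on $\Lambda$. For $x\in\Lambda$ put
\begin{align*}
u(q)&:=u(x)+\sum_{k\geq0}\big(\varphi(\Phi^kx)-\varphi(\Phi^kq)\big),&&q\in W^s_\epsilon(x),\\
u(q)&:=u(x)+\sum_{k\geq1}\big(\varphi(\Phi^{-k}q)-\varphi(\Phi^{-k}x)\big),&&q\in W^u_\epsilon(x).
\end{align*}
The series converge geometrically and are holomorphic in $q$. For $q\in\Lambda$ both formulas are identities, so they define a single function $u\in\Oc_s(W)$. By Theorem A and Lemma \ref{saddle}, it extends holomorphically to a neighborhood of $\Lambda$. The equation $u\circ\Phi-u=\varphi$ holds on the stable plaques, and hence near $\Lambda$ by Lemma \ref{unique}. \hfill$\square$

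\smallskip

\noindent{\it Proof of Part 2).}
Let $h$ be the conjugacy, differentiable at the periodic point $p$. Let $\widetilde\psi$ denote the Koenigs parametrizations for $\Phi'$. For small $\epsilon$, the injective map $\theta_x:=\widetilde\psi_{h(x)}^{-1}\circ h\circ\psi_x$ is defined on $S_x$. By (\ref{koenigs}),
\begin{equation}\label{theta}
\theta_{\Phi^k(x)}=D(\Phi')^k\circ\theta_x\circ D\Phi^{-k},\qquad k\geq0.
\end{equation}
We claim that every $\theta_x$ is the restriction of a $\C$-linear map $\lambda_x$.

Let $\mu,\mu'$ be the unstable multipliers of $p$ and $h(p)$. Then $\theta_p(\xi/\mu)=\theta_p(\xi)/\mu'$, and $\theta_p(\xi)=\lambda\xi+o(\xi)$ with $\lambda\neq0$. Hence $\mu=\mu'$ and $\theta_p(\xi)=\lim_j\mu^j\theta_p(\mu^{-j}\xi)=\lambda\xi$.

By transitivity and the local product structure, there is an $x_0\in\Lambda\cap W^u_\epsilon(p)$, close to $p$, whose forward orbit is dense. Since the transition maps are affine, $\theta_{x_0}$ is linear near $0$. By (\ref{theta}), $\theta_{\Phi^k(x_0)}$ is linear on its whole domain for all large $k$. If $x_j\to x$, then every point of $S_x$ is a limit of points of $S_{x_j}$, again by the local product structure. So linearity passes to the limit, and the claim follows.

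After decreasing $\epsilon$, extend $h$ to $W^u_\epsilon(x)$ by $\widetilde\psi_{h(x)}\circ\lambda_x\circ\psi_x^{-1}$. These extensions agree on overlaps, by the identity theorem on the leaves. Extend $h$ to the stable plaques in the same way. Proposition \ref{crossing}, applied in local coordinates of the target, gives holomorphic extensions of $h$ near the points of $\Lambda$. They glue as in Lemma \ref{glue}.

The resulting map is injective on $\Lambda$. Its differential there sends the stable and unstable lines isomorphically onto those of $\Phi'$. So it is biholomorphic near $\Lambda$. The conjugacy equation extends from $\Lambda$ to the plaques, and then to a neighborhood of $\Lambda$ by Lemma \ref{unique}. \hfill$\square$

\section{Proof of Theorem C}

The inverse of a H\'enon map becomes a H\'enon map when the coordinates are exchanged. So we may assume that $|\det D\Phi|\leq1$. Let $d$ be the degree of $\Phi$. We use the following facts from Bedford--Smillie \cite{bs}.
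\begin{itemize}
\item[(a)] $K^-=J^-$. The set $\Sigma$ of attracting periodic points is finite, lies in $J^-$ and is disjoint from $J^+$. The stable manifolds of the points of $J$ laminate $J^+$, and the unstable ones laminate $J^-\setminus\Sigma$.
\item[(b)] Let $P_j$ be the first component of $\Phi^j$ and $Q_j$ the second component of $\Phi^{-j}$. Then $d^{-j}\log^+|P_j|\to G^+$ and $d^{-j}\log^+|Q_j|\to G^-$ locally uniformly. The functions $G^\pm$ are plurisubharmonic, vanish exactly on $K^\pm$, are pluriharmonic off $J^\pm$, and satisfy $G^\pm\circ\Phi=d^{\pm1}G^\pm$. The function $\max(G^+,G^-)$ is proper.
\end{itemize}
Thus $W=J^+\cup(J^-\setminus\Sigma)$ is a laminated cross in $\C^2\setminus\Sigma$. Every leaf meets $J$, so $W^\ast=W$ by Lemma \ref{saddle}. Let $\widehat W$ be given by Theorem A, and let $f\in\Oc_s(W)$.

\smallskip
\noindent{\bf Step 1:} {\it The set $\widehat W$ can be chosen to contain $\Sigma$.}

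\smallskip
We need the following theorem (see \cite{sl1} and \cite[Chapter 5]{st}). Let $\Omega\Subset\C^2$ be strictly pseudoconvex with smooth boundary, and let $Z\subset\partial\Omega$ be compact with $\Oc(\overline\Omega)$-hull $\widehat Z$. Then every continuous CR function on $\partial\Omega\setminus Z$ extends holomorphically to $\Omega\setminus\widehat Z$.

Let $s\in\Sigma$. Take a Euclidean ball $U$ about $s$, of radius less than $1$, whose closure misses $J^+$ and the other points of $\Sigma$. Choose $\eta>0$ with $\partial U\cap\{G^-\leq\eta\}\subset\widehat W$. Then choose a smaller concentric ball $U'$ on whose closure $G^-<\eta/2$. Put
$$\rho(q):=\epsilon\log|q-s|-G^-(q),$$
where $\epsilon>0$ is so small that $\rho>-\eta$ on $\partial U'$.

The open set $O:=U\cap\{G^->0\}$ is pseudoconvex, because $-\log G^-$ is plurisubharmonic on it. The function $\rho$ is plurisubharmonic on $O$ as well. The compact set $(\overline U\cap\{\rho\geq-\eta\})\setminus\widehat W$ misses $\partial U$ and $J^-$. So it lies in a smoothly bounded strictly pseudoconvex open set $\Omega\Subset O$.

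The hull of $Z:=\partial\Omega\cap\{\rho\leq-\eta\}$ lies in $\{\rho\leq-\eta\}$. Hence $\hat f|_{\partial\Omega\setminus Z}$ extends to $\Omega\cap\{\rho>-\eta\}$. Together with $\hat f$ outside $\Omega$, this gives a holomorphic function on $U\cap\{\rho>-\eta\}$. By Hartogs' theorem it extends from a neighborhood of $\partial U'$ to $U'$.

This extension equals $f$ on $W$ near $\partial U'$. No leaf is contained in $U'$, so by continuation along the leaves it equals $f$ on $W\cap U'$. The ball $U'$ does not depend on $f$, and $W$ accumulates at $s$. So the proof of Lemma \ref{glue} applies to $W\cup\Sigma$, and Step 1 follows.

\smallskip
\noindent{\bf Step 2:} {\it Proof of Part 1).}

\smallskip
Now $\widehat W$ contains $K^+\cap K^-$, so it contains $\{\max(G^+,G^-)<\eta\}$ for some $\eta>0$. Fix $k\geq2$ and put $R:=d^k\eta$, $\sigma:=d^{-k}\eta$. Applying Step 1 to $f\circ\Phi^{\pm k}$, we obtain extensions of $f$ to
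$$Y_1:=\{G^+<R,\ G^-<\sigma\}\quad\text{and}\quad Y_2:=\{G^+<\sigma,\ G^-<R\}.$$

Every component of $Y_1\cap Y_2$ meets $J^+\cup J^-$. Otherwise $\max(G^+,G^-)$ would be the maximum of two pluriharmonic functions on that component, hence a maximal plurisubharmonic function. This is impossible, since it is smaller than its constant boundary value $\sigma$. By Lemma \ref{unique}, the two extensions therefore define one function $F\in\Oc(Y_1\cup Y_2)$.

Fix $j$ so large that both approximations in (b) have error less than $\sigma/2$ on $\{\max(G^+,G^-)\leq R\}$. Put $\pi:=(P_j,Q_j)$ and $\ell(\zeta):=d^{-j}\log^+|\zeta|$. Consider the Reinhardt domain
$$D:=\{\ell(\zeta_1)<R/2,\ \ell(\zeta_2)<\sigma/2\}\cup\{\ell(\zeta_1)<\sigma/2,\ \ell(\zeta_2)<R/2\}.$$
Its envelope of holomorphy $\widehat D$ is its logarithmically convex hull. It contains $\{\ell(\zeta_1)+\ell(\zeta_2)<R/2\}$ and lies in $\{\ell(\zeta_1),\ell(\zeta_2)<R/2\}$. Let
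$$Y:=\pi^{-1}(\widehat D)\cap\{\max(G^+,G^-)<R\}.$$
By the choice of $j$, the map $\pi:Y\to\widehat D$ is proper, and $Y\cap\pi^{-1}(D)\subset Y_1\cup Y_2$.

Since $\pi$ is a finite map between manifolds, $\pi_\ast\Oc_Y$ is locally free. As $\widehat D$ is Stein, this sheaf is a direct summand of a free sheaf. So its section $F$ over $D$ extends to $\widehat D$. We obtain a holomorphic function on $Y$, and in particular on
$$Z_k:=\{G^++G^-<R/2-\sigma\}\subset Y.$$
It equals $f$ on $W\cap Z_k$, because this set lies in $\pi^{-1}(D)$.

By the minimum principle for pluriharmonic functions, every component of $Z_k$ meets $J^+\cup J^-$. So the extensions for different $k$ agree, by Lemma \ref{unique}. Since $Z_k\nearrow\C^2$, Part 1) follows.

\smallskip
\noindent{\bf Step 3:} {\it Proof of Part 2).}

\smallskip
By Theorem B, the conjugacy extends to a biholomorphic conjugacy $h$ near $J$. Extend $h$ to the stable manifolds by $(\Phi')^{-k}\circ h\circ\Phi^k$, and to the unstable manifolds by $(\Phi')^k\circ h\circ\Phi^{-k}$, with $k$ large. Both components of the resulting map belong to $\Oc_s(W)$, so $h$ extends to an entire map. The same holds for $h^{-1}$.

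By Lemma \ref{unique}, these entire maps agree near $J$ and $J'$ with the local conjugacies. By the identity theorem they are inverse to each other and conjugate $\Phi$ and $\Phi'$ on $\C^2$. \hfill$\square$

\section{Examples and concluding remarks}

Terada \cite{te2} showed that non-polarity is needed even for straight crosses. The next two examples concern the other hypotheses of Theorem A. The pinching of curves in the first is related to the pinched domains of \cite{iv}.

\smallskip
\noindent{\bf Example 1.} {\it The curves of one family must be disjoint.}
Let $(b_k)$ be dense in $I:=[-\frac12,\frac12]$, and put $w_k:=b_k+i/(k+1)$. For $\sigma\in\{0,1\}^{\N}$ let
$$v_\sigma(w):=\sum_{j\geq1}\sigma_j10^{-j^2}\prod_{k=1}^j(w-w_k),\qquad w\in E.$$
Let $W\subset E^2$ be the union of the graphs $\{z=v_\sigma(w)\}$ and the discs $E\times\{b\}$, $b\in I$. If $\sigma$ and $\sigma'$ first differ at the index $j$, then
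$$|v_\sigma(b)-v_{\sigma'}(b)|\geq\frac{10^{-j^2}}{2\,(j+1)!},\qquad b\in I.$$
So the image of the coin-tossing measure under $\sigma\mapsto v_\sigma(b)$ has finite energy. Thus the graphs cut every horizontal disc in a non-polar set.

On the other hand, $v_\sigma(w_k)$ takes only finitely many values. Let $R_k\not\equiv0$ be a polynomial vanishing at them. Then $f_k:=R_k(z)^2/(w-w_k)$, extended by $0$ where $w=w_k$, belongs to the Banach space $\mathcal E$ of bounded functions on $W$ which are holomorphic on each curve.

Let $U$ be a bidisc centered on $E\times I$. Consider the elements of $\mathcal E$ which agree on $U\cap(E\times I)$ with a bounded holomorphic function on $U$. They form the image of a Banach space under a bounded linear map. This image omits $f_k$ whenever $\{w=w_k\}$ meets $U$, so it is meager by the open mapping theorem. By Baire's theorem, some $f\in\mathcal E$ has no holomorphic extension near any point of $E\times I$.

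\smallskip
\noindent{\bf Example 2.} {\it Codimension $1$ is needed.}
For $\sigma,\tau\in\{0,1\}^{\N}$ put $c(\sigma,\tau):=\sum_{j\geq1}(\sigma_j4^{-2j}+\tau_j4^{-2j-1})$. The curves
$$\{(v_\sigma(w),\,c(\sigma,\tau),\,w):\ w\in E\}\subset E^3$$
are pairwise disjoint and transverse to the hypersurfaces $E^2\times\{b\}$, $b\in I$. Their trace on each of these hypersurfaces has non-polar fibers over a non-polar set, so it is non-pluripolar. With $f$ as in Example 1, the function $f(z_1,w)$ is bounded on this cross and holomorphic on all its leaves. It extends holomorphically near no crossing point.

\medskip

We end with two questions which our method leaves open.

\smallskip
\noindent 1. Apart from Theorem C, we do not identify the largest domain of extension. Consider a laminated cross of graphs in the bidisc, in which every leaf of one family meets every leaf of the other. Is its envelope of holomorphy schlicht, and is it described by polynomial hulls?

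\smallskip
\noindent 2. Theorem A is an interior result. Does the boundary cross theorem of \cite{pn} have a laminated version? The holonomy need not preserve sets of zero length, so even the formulation requires care.

\end{document}
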